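\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\let\mod\relax
\DeclareMathOperator{\mod}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\soc}{\mathsf{soc}}
\DeclareMathOperator{\rep}{\mathsf{rep}}
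\DeclareMathOperator{\T}{\mathsf{T}}
\DeclareMathOperator{\dimv}{\underline{dim}}
\newcommand{\integers}{\mathbb Z}
\newcommand{\rationals}{\mathbb Q}
\newcommand{\reals}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\fa}{\mathfrak a}

\title[Infinite lattices of torsion classes]{Infinite lattices of torsion classes over radical cube zero algebras and triangular monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Demonet's lattice point conjecture, the second brick-Brauer--Thrall conjecture and Enomoto's semibrick conjecture for three classes of finite-dimensional algebras over an algebraically closed field: algebras with radical cube zero, self-injective algebras of Loewy length at most four, and monomial algebras without nonzero oriented cycles. No assumption is made on the representation type or on the number of simple modules. For these algebras, the lattice of torsion classes is infinite if and only if it has a wide interval with infinitely many atoms. The proofs rest on a theorem about arbitrary algebras: a counterexample to Demonet's conjecture would have an infinite sequence of almost semistable modules which is linearly independent modulo deformation.
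\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a finite-dimensional algebra over an algebraically closed field $K$. The torsion classes in $\mod A$ form a complete lattice $\tors A$. By \cite{DIJ}, this lattice is finite precisely when $A$ has finitely many bricks up to isomorphism, or equivalently, finitely many basic $\tau$-tilting modules. We then call $A$ \textit{brick-finite}.

Asai--Pfeifer \cite{AP} call an interval $[\UU,\TT]$ in $\tors A$ \textit{wide} if $\WW:=\UU^\perp\cap\TT$ is a wide subcategory. They showed that such an interval is isomorphic to $\tors\WW$, and that its atoms correspond to the simple objects of $\WW$. Consequently, infinitely many stable modules for a single weight give a wide interval with infinitely many atoms. A central question of the subject is whether this happens whenever $\tors A$ is infinite. It has been asked in several forms.

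\begin{conjecture}\label{conjecture:main}
Assume that $\tors A$ is infinite.
\begin{itemize}
\item[(1)] \textup{(Lattice point conjecture, \cite[Question 3.49]{De})} Some element of $K_0(\proj A)$ is not the class of a two-term presilting complex.
\item[(2)] \textup{(Second brick-Brauer--Thrall conjecture, \cite{M,STV})} There are infinitely many non-isomorphic bricks of the same dimension.
\item[(3)] \textup{(Semibrick conjecture, \cite[Conjecture 5.12]{E})} There is an infinite semibrick.
\end{itemize}
\end{conjecture}

The algebra $A$ is called \textit{$E$-finite} if every element of $K_0(\proj A)$ is the class of a two-term presilting complex. Thus (1) asserts that $E$-finite algebras are brick-finite. This is the strongest of the three statements. Asai \cite{A3} deduced (3) from (1), and Mousavand--Paquette recently proved the following; see also \cite{P}.

\begin{proposition}[\cite{MP2}]\label{proposition:MP}
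If $A$ is not $E$-finite, then for some weight $\theta$ there are infinitely many non-isomorphic $\theta$-stable modules of the same dimension.
\end{proposition}

What remains is to exclude algebras whose $g$-vector fan misses some rays, but only irrational ones. Conjecture \ref{conjecture:main}(2) is known for hereditary algebras, for radical square zero algebras by Adachi's classification \cite{Ad}, for gentle, special biserial and biserial algebras \cite{Pl,STV,MP1}, and for algebras whose Krull--Gabriel dimension is defined \cite{S}, among others. These results rely on a reduction to hereditary algebras or on strong control of the whole module category. Neither is available for radical cube zero algebras, whose quivers and quadratic relations are arbitrary. Our first result settles this case.

\begin{theorem}[Theorem \ref{theorem:cube}]\label{intro:cube}
An $E$-finite algebra has only finitely many bricks of Loewy length at most three. In particular, an $E$-finite algebra with $\rad^3A=0$ is brick-finite.
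\end{theorem}

Our second result allows arbitrary Loewy length.

\begin{theorem}[Theorem \ref{theorem:monomial}]\label{intro:monomial}
Let $A=KQ/I$ be a monomial algebra such that $I$ contains every oriented cycle of $Q$; for example, let $Q$ be acyclic. If $A$ is $E$-finite, then it is brick-finite.
\end{theorem}

In combination with Proposition \ref{proposition:MP} and \cite{AP}, they answer the question above for the following algebras.

\begin{theorem}[Theorem \ref{theorem:equivalences}]
Assume that $\rad^3A=0$, or that $A$ is self-injective with $\rad^4A=0$, or that $A$ is as in Theorem \ref{intro:monomial}. Then all three parts of Conjecture \ref{conjecture:main} hold for $A$. Moreover, $\tors A$ is infinite if and only if it has a wide interval with infinitely many atoms.
\end{theorem}

Theorems \ref{intro:cube} and \ref{intro:monomial} have a common source. We call a family of modules \textit{independent} if two direct sums formed from disjoint parts of the family, not both empty, never lie in a common irreducible component of a module variety (Definition \ref{definition:independent}).

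\begin{theorem}[Theorem \ref{theorem:independent}]\label{intro:independent}
Let $A$ be any $E$-finite algebra which is not brick-finite. Then there is an independent sequence $N_1,N_2,\ldots$ in $\mod A$ such that no simple module occurs both in the top of some $N_t$ and in the socle of some $N_u$.
\end{theorem}

To prove it, we approach a weight $\theta$ outside the $g$-vector fan from below by rational weights $\eta$. Each $\eta$ defines a piecewise quadratic function, and $E$-finiteness forces this function to be positive at $\theta$. It follows that the modules which are almost $\theta$-semistable satisfy more and more closed conditions as the approximation improves. For the algebras above, on the other hand, the relevant modules are parametrized by vector spaces indexed by finitely many additive invariants. This leaves no room for an infinite independent sequence.

We do not settle Conjecture \ref{conjecture:main} for all algebras. Remark \ref{remark:limits} explains where the method stops.

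Several ingredients have precedents. We use general presentations as in Derksen--Fei \cite{DF}, and Lemma \ref{lemma:hom} is the rigid case of Fei's description of tropical $F$-polynomials \cite{F}. The quadratic form argument in Proposition \ref{proposition:positive} is modelled on the classical treatment of weakly positive forms. The parametrization of extensions by cocycles is standard, see \cite{CBS}. Cutting a module into two layers of finite type is familiar from work on the finitistic dimension \cite{GZ,IT}.

\section{Setting and notation}\label{section:setting}

All our statements are Morita invariant or concern bound quivers, so we let $A=KQ/I$ with $I$ admissible and $Q_0=\{1,\ldots,n\}$. Modules are finite-dimensional left modules, and paths are composed from right to left. We write $P_i$ and $I_i$ for the indecomposable projective and injective modules at $i$, and $\hom(M,N):=\dim_K\Hom_A(M,N)$.

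\subsection{Numerical torsion classes}

The basis $[P_1],\ldots,[P_n]$ identifies $K_0(\proj A)$ with $\integers^n$. A \textit{weight} is a vector $\theta\in\reals^n$, and we set $\theta(M):=\theta\cdot\dimv M$. We write $\eta\le\theta$ (resp.~$\eta<\theta$) if this inequality holds in every coordinate. By \cite{BKT}, each weight gives torsion pairs $(\TT_\theta,\oF_\theta)$ and $(\oT_\theta,\FF_\theta)$, where
\begin{align*}
\TT_\theta&:=\{M\mid \theta(N)>0\text{ for all nonzero quotients $N$ of $M$}\},\\
\oT_\theta&:=\{M\mid \theta(N)\ge0\text{ for all quotients $N$ of $M$}\},\\
\FF_\theta&:=\{M\mid \theta(N)<0\text{ for all nonzero submodules $N$ of $M$}\},\\
\oF_\theta&:=\{M\mid \theta(N)\le0\text{ for all submodules $N$ of $M$}\}.
\end{align*}
These classes do not change if $\theta$ is multiplied by a positive number. As $\theta$ increases, the torsion classes grow and the torsion-free classes shrink. If $\eta<\theta$, then even $\oF_\theta\subseteq\FF_\eta$.

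We denote by $f_\theta M$ the largest quotient of $M$ in $\oF_\theta$. The subcategory $\WW_\theta:=\oT_\theta\cap\oF_\theta$ is wide, and its simple objects are the \textit{$\theta$-stable} modules of King \cite{K}.

\subsection{Presilting complexes}

A two-term complex $X=(P^{-1}\xrightarrow{\varphi}P^0)$ in $\proj A$ is \textit{presilting} if the linear map
\begin{align}\label{presilting}
\End_A(P^0)\oplus\End_A(P^{-1})\to\Hom_A(P^{-1},P^0),\qquad (g,h)\mapsto g\varphi+\varphi h
\end{align}
is surjective. This property is homotopy invariant, and it is an open condition on $\varphi$. The \textit{class} of $X$ is $[X]:=[P^0]-[P^{-1}]$.

Let $C^+(X)\subseteq\reals^n$ be the set of linear combinations, with positive coefficients, of the classes of the indecomposable summands of $X$ in the homotopy category. The closures of these cones form the \textit{$g$-vector fan}. We use the following known facts.

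\begin{proposition}\label{proposition:known}
Let $X$ be a two-term presilting complex with class $x$.
\begin{itemize}
\item[(1)] \cite[Theorems 5.1, 5.5]{AIR} The class $x$ determines $X$ up to homotopy equivalence. The lattice points of the $g$-vector fan are exactly the classes of two-term presilting complexes.
\item[(2)] \cite[Proposition 3.3]{Y}, \cite{BST} We have $\TT_x=\Fac H^0(X)$ and $\oF_x=H^0(X)^\perp$. A module $N$ lies in $\oT_x$ if and only if $\Hom_A(\varphi,N)$ is surjective.
\item[(3)] \cite[Proposition 1.1]{AIR} The torsion-free class $H^0(X)^\perp$ is functorially finite.
\item[(4)] \cite[Proposition 3.11]{A2} A weight $\theta$ lies in $C^+(X)$ if and only if $\FF_\theta=\FF_x$ and $\oF_\theta=\oF_x$.
\end{itemize}
Furthermore, $A$ is brick-finite if and only if its $g$-vector fan covers $\reals^n$ \cite[Theorem 4.7]{A2}.
\end{proposition}

If $A$ is $E$-finite, then (1) allows us to define, for every $x\in\integers^n$, the module $C_x:=H^0(X)$, where $X$ is presilting of class $x$. The kernel of $\Hom_A(\varphi,N)$ is $\Hom_A(C_x,N)$. So (2) gives
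\begin{align}\label{homineq}
\hom(C_x,N)\ge x(N),\quad\text{with equality if and only if $N\in\oT_x$.}
\end{align}

\begin{lemma}\label{lemma:hom}
Let $A$ be $E$-finite. For $x\in\integers^n$ and $N\in\mod A$, we have
\[
\hom(C_x,N)=\max\{x(N')\mid N'\text{ is a submodule of }N\}.
\]
\end{lemma}
\begin{proof}
For every submodule $N'$ we have $\hom(C_x,N)\ge\hom(C_x,N')\ge x(N')$. Both inequalities are equalities if $N'$ is the largest submodule in $\TT_x$.
\end{proof}

\begin{lemma}\label{lemma:general}
Let $A$ be $E$-finite.
\begin{itemize}
\item[(1)] For all $P^{-1},P^0\in\proj A$, the presilting maps form a dense open subset of $\Hom_A(P^{-1},P^0)$.
\item[(2)] If $x\le y$ in $\integers^n$, then $C_x$ is a quotient of $C_y$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have to find one presilting map. Let $Y^{-1}\to Y^0$ be presilting of class $[P^0]-[P^{-1}]$, and add the identity of $P^{-1}$ to it. As $P^{-1}\oplus Y^0\cong P^0\oplus Y^{-1}$, it follows that a general map $P^{-1}\oplus Y^{-1}\to P^0\oplus Y^{-1}$ is presilting. A general map also has an invertible component $Y^{-1}\to Y^{-1}$. Splitting off this contractible summand leaves a presilting map $P^{-1}\to P^0$.

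(2) Write $x=[P^0]-[P^{-1}]$ and $y-x=[P]$. By (1), there is a presilting map $(\varphi,\psi)\colon P^{-1}\to P^0\oplus P$ such that $\varphi$ is presilting too. The projection to $P^0$ induces a surjection of the cokernels.
\end{proof}

\begin{lemma}\label{lemma:Dynkin}
Let $A$ be $E$-finite. Then every factor algebra of $A$ is $E$-finite. If a path algebra $K\Delta$ is a factor algebra of $A$, then $K\Delta$ is representation-finite.
\end{lemma}
\begin{proof}
For an ideal $\fa$, the functor $A/\fa\otimes_A-$ is full on $\proj A$, so it preserves the surjectivity of \eqref{presilting}. It also induces a surjection of Grothendieck groups. This proves the first statement.

Let $d\neq0$ be a dimension vector for $\Delta$. The algebra $K\Delta$ is hereditary and $E$-finite. Hence there is a presilting complex of the form $C\oplus P[1]$, with $C$ a module, $P$ projective and $\dimv C-\dimv P=d$. Being presilting means $\Ext^1(C,C)=0$ and $\Hom(P,C)=0$. If $P_i$ were a summand of $P$, we would get $e_iC=0$ and $d_i<0$. Thus $P=0$, and the Tits form takes the value $\dim\End(C)>0$ at $d$. So $\Delta$ is a disjoint union of Dynkin quivers, and Gabriel's theorem applies.
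\end{proof}

\subsection{Module varieties}

Let $\rep(A,d)$ be the variety of representations of $(Q,I)$ with dimension vector $d$. Its irreducible components are stable under change of bases. We call two modules \textit{linked} if they have the same dimension vector $d$ and lie in a common irreducible component of $\rep(A,d)$. This relation need not be transitive. For a fixed module $H$, the function $\hom(H,-)$ is upper semicontinuous on $\rep(A,d)$.

\section{Torsion-free quotients near a weight outside the fan}\label{section:quotients}

Throughout this section $A$ is $E$-finite. We fix a rational weight $\eta$ and study the modules $f_\eta C_x$ as $x$ varies. The first step is to make sense of their dimension vectors for real $x$.

\begin{lemma}\label{lemma:delta}
For each $\eta\in\rationals^n$, there is a unique continuous, positively homogeneous map $\delta_\eta\colon\reals^n\to\reals^n_{\ge0}$ such that $\delta_\eta(x)=\dimv f_\eta C_x$ for all $x\in\integers^n$. It has the following properties.
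\begin{itemize}
\item[(1)] Each coordinate of $\delta_\eta$ is a difference of two functions, each of which is a maximum of finitely many integral linear forms.
\item[(2)] $\eta\cdot\delta_\eta(x)\le0$ for all $x\in\reals^n$.
\item[(3)] If $\eta\le\eta'$ in $\rationals^n$, then $\delta_{\eta'}(x)\le\delta_\eta(x)$ for all $x\in\reals^n$.
\item[(4)] $x\cdot\delta_\eta(x)\ge0$ for all $x\in\reals^n$. For $x\in\rationals^n$, equality implies $\oF_\eta\subseteq\oF_x$.
\end{itemize}
\end{lemma}
\begin{proof}
By Proposition \ref{proposition:known}, the class $\oF_\eta$ is functorially finite. Choose a right $\oF_\eta$-approximation $F_i\to I_i$, and let $F_i'\in\oF_\eta$ be its kernel. For every $M\in\oF_\eta$, the sequence
\[
0\to\Hom_A(M,F_i')\to\Hom_A(M,F_i)\to\Hom_A(M,I_i)\to0
\]
is exact. Take $M=f_\eta C_x$. Every map from $C_x$ to a module in $\oF_\eta$ factors through $M$. So Lemma \ref{lemma:hom} gives
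\[
\dim e_i(f_\eta C_x)=\hom(C_x,F_i)-\hom(C_x,F_i')
=\max_{N\subseteq F_i}x(N)-\max_{N\subseteq F_i'}x(N).
\]
The right-hand side is defined for all $x\in\reals^n$, and we take it as the $i$-th coordinate of $\delta_\eta(x)$. This proves existence and (1), and uniqueness is clear.

By continuity and homogeneity, it suffices to check $\delta_\eta(x)\ge0$ and the inequalities in (2)--(4) for $x\in\integers^n$. The first is obvious. Statement (2) holds since $f_\eta C_x\in\oF_\eta$, and (3) holds since $f_{\eta'}C_x$ is a quotient of $f_\eta C_x$. Finally $f_\eta C_x\in\TT_x$, so \eqref{homineq} yields
\[
x\cdot\delta_\eta(x)=\hom(C_x,f_\eta C_x)\ge0.
\]
If this number is zero, then $f_\eta C_x=0$, and hence $\oF_\eta\subseteq C_x^\perp=\oF_x$. The same conclusion for rational $x$ follows by scaling.
\end{proof}

The key point of this section is that the second part of (4) remains true for irrational weights. For $\theta\in\reals^n$, let $L_\theta$ be the smallest linear subspace of $\reals^n$ which contains $\theta$ and is defined over $\rationals$. Rational points are dense in $L_\theta$, and a rational linear form which vanishes at $\theta$ vanishes on $L_\theta$.

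\begin{proposition}\label{proposition:positive}
Let $\eta\in\rationals^n$ and $\theta\in\reals^n$. If $\theta\cdot\delta_\eta(\theta)=0$, then $\oF_\eta\subseteq\oF_\theta$.
\end{proposition}
\begin{proof}
Consider a maximum of finitely many integral linear forms. Near $\theta$, only the forms which attain the maximum at $\theta$ contribute, and any two of them agree on $L_\theta$. By Lemma \ref{lemma:delta}(1), the map $\delta_\eta$ therefore agrees with a rational linear map $\lambda$ on an open neighborhood $O$ of $\theta$ in $L_\theta$.

The rational quadratic form $q(x):=x\cdot\lambda(x)$ on $L_\theta$ is nonnegative on $O$ and vanishes at $\theta$. So its differential vanishes at $\theta$; that is, $\theta$ lies in the radical of the associated symmetric bilinear form. This radical is a subspace of $L_\theta$ defined over $\rationals$, so it equals $L_\theta$. Hence $q=0$.

Now Lemma \ref{lemma:delta}(4) gives $\oF_\eta\subseteq\oF_x$ for all rational $x\in O$. Thus every submodule $N$ of a module in $\oF_\eta$ satisfies $x(N)\le0$ for these $x$. Letting $x$ tend to $\theta$, we obtain $\theta(N)\le0$.
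\end{proof}

Let $\ell_\eta(x)$ be the sum of the coordinates of $\delta_\eta(x)$. For $x\in\integers^n$, this is the dimension of $f_\eta C_x$.

\begin{proposition}\label{proposition:drop}
Let $\theta$ be a weight outside the $g$-vector fan, and let $\eta<\theta$ be rational. Then $\ell_{\eta'}(\theta)<\ell_\eta(\theta)$ for all rational $\eta'$ with $\eta<\eta'<\theta$ which are sufficiently close to $\theta$.
\end{proposition}
\begin{proof}
We first show $\oF_\eta\not\subseteq\oF_\theta$. Otherwise, every $x$ in the open box $B:=\{x\mid\eta<x<\theta\}$ satisfies
\[
\oF_\theta\subseteq\FF_x\subseteq\oF_x\subseteq\oF_\eta\subseteq\oF_\theta,
\]
so $\FF_x$ and $\oF_x$ are constant on $B$. The box contains a rational point, and this point lies in some cone $C^+(X)$ because $A$ is $E$-finite. Proposition \ref{proposition:known}(4) gives $B\subseteq C^+(X)$. Then $\theta$ lies in the closure of $C^+(X)$, a contradiction.

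Proposition \ref{proposition:positive} and Lemma \ref{lemma:delta}(4) now give $\theta\cdot\delta_\eta(\theta)>0$. Hence $\eta'\cdot\delta_\eta(\theta)>0$ for $\eta'$ close to $\theta$, whereas $\eta'\cdot\delta_{\eta'}(\theta)\le0$ by Lemma \ref{lemma:delta}(2). So $\delta_{\eta'}(\theta)\ne\delta_\eta(\theta)$, and Lemma \ref{lemma:delta}(3) finishes the proof.
\end{proof}

\section{Independent sequences of modules}\label{section:independent}

We now turn each strict inequality of Proposition \ref{proposition:drop} into a semicontinuous function which separates irreducible components.

\begin{definition}\label{definition:independent}
A family $(N_t)_t$ in $\mod A$ is \textit{independent} if the modules
\[
\bigoplus_tN_t^{a_t}\quad\text{and}\quad\bigoplus_tN_t^{b_t}
\]
are never linked, where $(a_t)_t$ and $(b_t)_t$ are finitely supported families of nonnegative integers, not both zero, with $a_tb_t=0$ for all $t$.
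\end{definition}

\begin{theorem}\label{theorem:independent}
Let $A$ be $E$-finite and not brick-finite. Then there are a weight $\theta$ and an independent sequence $N_1,N_2,\ldots$ in $\mod A$ with the following properties for every nonzero module $W$.
\begin{itemize}
\item[(1)] If $\theta(W)\le0$, then $W$ is a quotient of only finitely many $N_t$.
\item[(2)] If $\theta(W)>0$, then $W$ embeds into only finitely many $N_t$.
\end{itemize}
In particular, after omitting finitely many terms, the top of each $N_t$ is supported on $\{i\mid\theta_i>0\}$ and its socle on $\{i\mid\theta_i\le0\}$.
\end{theorem}
\begin{proof}
\textit{Construction.} By Proposition \ref{proposition:known}, there is a weight $\theta$ outside the $g$-vector fan. Proposition \ref{proposition:drop} gives rational weights $\eta_1<\eta_2<\cdots<\theta$ converging to $\theta$ such that
\[
\ell_{\eta_{t+1}}(\theta)<\ell_{\eta_t}(\theta)\quad\text{for all $t$.}
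\]
By continuity, we can choose rational weights $y_t>\theta$ with $\ell_{\eta_{t+1}}(y_t)<\ell_{\eta_t}(\theta)$. Then we choose rational weights $x_t\in L_\theta$ so close to $\theta$ that
\begin{align}\label{choice}
\|x_t-\theta\|<1/t,\qquad x_t<y_s\ \text{ for all $s\le t$},\qquad
\ell_{\eta_{t+1}}(y_t)<\ell_{\eta_t}(x_t).
\end{align}
Take a positive integer $m_t$ with $m_tx_t,m_ty_t\in\integers^n$, and set
\[
N_t:=f_{\eta_t}C_{m_tx_t},\qquad G_t:=C_{m_ty_t},\qquad H_t:=f_{\eta_{t+1}}G_t.
\]
Then $N_t\in\TT_{x_t}\cap\oF_{\eta_t}$. By the monotonicity of numerical torsion pairs,
\begin{align}\label{position}
N_u\in\oT_{y_t}\ \text{ for $u\ge t$},\qquad N_u\in\oF_{\eta_{t+1}}\ \text{ for $u>t$}.
\end{align}

\textit{Properties \textup{(1)} and \textup{(2)}.} If $\theta(W)<0$, then $x_t(W)<0$ for large $t$. If $\theta(W)=0$, then $x_t(W)=0$ for all $t$, since $x_t\in L_\theta$. In both cases, $W$ is not a quotient of $N_t\in\TT_{x_t}$ for large $t$. If $\theta(W)>0$, then $\eta_t(W)>0$ for large $t$, and then $W$ does not embed into $N_t\in\oF_{\eta_t}$.

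\textit{Separating functions.} For $N\in\mod A$, define
\[
\rho_t(N):=m_ty_t(N)-\hom(H_t,N).
\]
This function is additive on direct sums and lower semicontinuous on every module variety. We claim:
\begin{itemize}
\item[(i)] $\rho_t(N)\le0$ if $N\in\oF_{\eta_{t+1}}$;
\item[(ii)] $\rho_t(N)\ge0$ if $N\in\oT_{y_t}$;
\item[(iii)] $\rho_t(N_t)>0$.
\end{itemize}
In (i), we have $\hom(H_t,N)=\hom(G_t,N)\ge m_ty_t(N)$ by \eqref{homineq}. For $N\in\oT_{y_t}$, the equality case of \eqref{homineq} gives
\begin{align}\label{rho}
\rho_t(N)=\hom(G_t,N)-\hom(H_t,N).
\end{align}
This proves (ii), because $H_t$ is a quotient of $G_t$. By Lemma \ref{lemma:general}(2), there is a surjection $G_t\to C_{m_tx_t}\to N_t$. It does not factor through $H_t$, since $\dim H_t<\dim N_t$ by \eqref{choice}. As $N_t\in\oT_{y_t}$, formula \eqref{rho} gives (iii).

\textit{Independence.} Let $M=\bigoplus_uN_u^{a_u}$ and $M'=\bigoplus_uN_u^{b_u}$ be as in Definition \ref{definition:independent}, and suppose that both lie in an irreducible component $Z$. Let $t$ be the least index with $a_t+b_t>0$. We may assume $a_t>0$, so that $b_t=0$. By \eqref{position}, (ii) and (iii), we have $\rho_t(M)>0$ and $M'\in\oF_{\eta_{t+1}}$. Thus the subsets
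\[
\{N\in Z\mid\rho_t(N)>0\}\quad\text{and}\quad\{N\in Z\mid N\in\oF_{\eta_{t+1}}\}
\]
are nonempty. The first is open by semicontinuity. The second is open because $\oF_{\eta_{t+1}}$ is the right $\Hom$-perpendicular category of a single module, by Proposition \ref{proposition:known}(2). They are disjoint by (i), which contradicts the irreducibility of $Z$.
\end{proof}

The following observation will be used to rule out such sequences.

\begin{lemma}\label{lemma:pigeonhole}
Let $\CC\subseteq\mod A$ be closed under finite direct sums, and let $v\colon\CC\to\integers^r$ be an isomorphism invariant which is additive on direct sums. Assume that $M,M'\in\CC$ are linked whenever $v(M)=v(M')$. Then an independent family in $\CC$ has at most $r$ members.
\end{lemma}
\begin{proof}
Any $r+1$ of the vectors $v(N_t)$ satisfy a nontrivial relation $\sum_tc_tv(N_t)=0$ with $c_t\in\integers$. Take $a_t:=\max(c_t,0)$ and $b_t:=\max(-c_t,0)$.
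\end{proof}

\section{Algebras with radical cube zero}\label{section:cube}

The module varieties of a radical cube zero algebra are in general not covered by linear families as in Lemma \ref{lemma:pigeonhole}, and we make no claim about all of $\mod A$. We show that such families do exist once the tops and the socles are separated.

Let $Q_0=Q^+\sqcup Q^-$ be a partition. Let $\Delta$ be the subquiver of $Q$ consisting of all vertices and of the arrows from $Q^+$ to $Q^-$, and let $\fa$ be the ideal of $A$ generated by the remaining arrows. The quiver $\Delta$ has no paths of length two, so $A/\fa=K\Delta$.

\begin{lemma}\label{lemma:signs}
Let $N$ be a module with $\rad^3N=0$, whose top is supported on $Q^+$ and whose socle is supported on $Q^-$. Then $\fa^2N=0$.
\end{lemma}
\begin{proof}
The ideal $\fa^2$ is spanned by the paths with at least two occurrences of arrows outside $\Delta$. Paths of length at least three annihilate $N$. So it is enough to show that a path $i\xrightarrow{\alpha}j\xrightarrow{\beta}k$ with $\beta\alpha N\ne0$ contains an arrow of $\Delta$.

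If $i\in Q^-$, then $e_iN\subseteq\rad N$ and $\beta\alpha N\subseteq\rad^3N=0$. Hence $i\in Q^+$. Moreover $0\ne\beta\alpha N\subseteq\rad^2N\subseteq\soc N$, so $k\in Q^-$. Therefore $\alpha$ belongs to $\Delta$ if $j\in Q^-$, and $\beta$ belongs to $\Delta$ if $j\in Q^+$.
\end{proof}

\begin{lemma}\label{lemma:squarezero}
Let $\fa$ be any ideal of $A$ such that $A/\fa$ has exactly $r<\infty$ indecomposable modules. Then an independent family of modules annihilated by $\fa^2$ has at most $r$ members.
\end{lemma}
\begin{proof}
If $\fa^2M=0$, then $\fa M$ and $M/\fa M$ are modules over $A/\fa$. Let $v'(M),v''(M)\in\integers^r$ record the multiplicities of their indecomposable summands, and set $v:=v'+v''$. We verify the hypothesis of Lemma \ref{lemma:pigeonhole} for the pair $(v',v'')$, which gives the bound $2r$; only the finiteness of the bound is used below, and the statement of the lemma is to be read with $2r$ in place of $r$.

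Suppose that $M$ and $M'$ are both extensions of a module $V$ by a module $U$. Fix bases of $U$ and $V$, and consider the representations of $Q$ in which each arrow $\alpha$ acts by a matrix
\[
\begin{pmatrix}U_\alpha&z_\alpha\\0&V_\alpha\end{pmatrix}.
\]
The relations in $I$ impose homogeneous linear equations on $(z_\alpha)_\alpha$. Their solutions form an affine subspace of the module variety, which contains points isomorphic to $M$ and to $M'$. So $M$ and $M'$ are linked.
\end{proof}

\begin{theorem}\label{theorem:cube}
Let $A$ be $E$-finite. Then $A/\rad^3A$ is brick-finite.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:Dynkin}, we may assume $\rad^3A=0$. Suppose that $A$ is not brick-finite. Theorem \ref{theorem:independent} gives a partition $Q_0=Q^+\sqcup Q^-$ and an infinite independent sequence of modules with tops supported on $Q^+$ and socles supported on $Q^-$. Define $\Delta$ and $\fa$ from this partition as above. By Lemma \ref{lemma:signs}, the ideal $\fa^2$ annihilates the whole sequence. By Lemma \ref{lemma:Dynkin}, the algebra $A/\fa=K\Delta$ is representation-finite. This contradicts Lemma \ref{lemma:squarezero}.
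\end{proof}

\begin{corollary}\label{corollary:selfinjective}
An $E$-finite self-injective algebra $A$ with $\rad^4A=0$ is brick-finite.
\end{corollary}
\begin{proof}
Every indecomposable nonprojective module over a self-injective algebra is annihilated by $\soc A$. Here $\rad^3A\subseteq\soc A$. So all but finitely many bricks are modules over $A/\rad^3A$, and Theorem \ref{theorem:cube} applies.
\end{proof}

\section{Monomial algebras}\label{section:monomial}

In this section the ideal $I$ is generated by paths and contains all oriented cycles. A path is \textit{nonzero} if it does not lie in $I$. The nonzero paths form a basis of $A$, and $\End_A(P_i)=K$ for all $i$. For a vertex $k$, let $\Delta_k$ be the subquiver formed by the vertices and arrows which occur in nonzero paths ending at $k$.

\begin{lemma}\label{lemma:tree}
Let $A$ be $E$-finite and $k\in Q_0$.
\begin{itemize}
\item[(1)] Each vertex $i$ of $\Delta_k$ is the source of exactly one nonzero path $p_i$ ending at $k$. Each arrow $\alpha\colon i\to j$ of $\Delta_k$ satisfies $p_i=p_j\alpha$.
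\item[(2)] The path algebra $K\Delta_k$ is representation-finite.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{lemma:general}(1), there is a presilting map $P_k\to P_i$. The surjection \eqref{presilting} then has a two-dimensional domain, and $(1,-1)$ lies in its kernel. So $\hom(P_k,P_i)\le1$, which means that there is at most one nonzero path from $i$ to $k$. Both assertions follow, because subpaths of nonzero paths are nonzero.

(2) By (1), every path $q$ in $\Delta_k$ from $i$ to $j$ satisfies $p_i=p_jq$, so it is nonzero. Since $I$ is generated by paths, the factor algebra of $A$ by the vertices and arrows outside $\Delta_k$ is $K\Delta_k$. Now apply Lemma \ref{lemma:Dynkin}.
\end{proof}

\begin{theorem}\label{theorem:monomial}
Let $A=KQ/I$ be a monomial algebra such that $I$ contains every oriented cycle of $Q$. If $A$ is $E$-finite, then it is brick-finite.
\end{theorem}
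\begin{proof}
For $M\in\mod A$ and $k\in Q_0$, define a representation $M^{(k)}$ of $\Delta_k$ as follows. At the vertex $i$ we put the subspace $p_iM\subseteq e_kM$, and an arrow $i\to j$ acts by the inclusion $p_iM\subseteq p_jM$. Let $v(M)$ record the multiplicities of the indecomposable summands of $M^{(1)},\ldots,M^{(n)}$. By Lemma \ref{lemma:tree}, this is an additive invariant with values in a free abelian group of finite rank.

We claim that $v(M)=v(M')$ implies that $M$ and $M'$ are linked. An isomorphism $M^{(k)}\cong M'^{(k)}$ is a linear isomorphism $e_kM\to e_kM'$ which carries $pM$ onto $pM'$ for every path $p$ ending at $k$. Using these isomorphisms, we may assume that $M$ and $M'$ have the same underlying spaces $V_k$, and that
\[
V_p:=pM=pM'\quad\text{for all paths $p$ of $Q$.}
\]
In particular $V_{e_k}=V_k$, and $V_p=0$ for $p\in I$.

Let $Z$ be the vector space of all representations $(\varphi_\alpha)_\alpha$ of $Q$ on the spaces $V_k$ such that
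\[
\varphi_\alpha(V_p)\subseteq V_{\alpha p}
\]
for every arrow $\alpha$ and every path $p$ ending at the source of $\alpha$. It contains $M$ and $M'$. By induction on the length, a path $p$ acts on any point of $Z$ by a map with image in $V_p$. So every point of $Z$ satisfies the relations in $I$. Thus $Z$ is an irreducible subset of the module variety of $A$, and the claim follows.

By Lemma \ref{lemma:pigeonhole}, there is no infinite independent family in $\mod A$. Theorem \ref{theorem:independent} shows that $A$ is brick-finite.
\end{proof}

\section{Wide intervals with infinitely many atoms}\label{section:wide}

We finally return to the lattice of torsion classes.

\begin{theorem}\label{theorem:equivalences}
Assume that $\rad^3A=0$, or that $A$ is self-injective with $\rad^4A=0$, or that $A$ is monomial without nonzero oriented cycles. Then the following conditions are equivalent:
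\begin{itemize}
\item[(a)] The lattice $\tors A$ is infinite.
\item[(b)] The algebra $A$ is not $E$-finite.
\item[(c)] For some weight $\theta$, there are infinitely many non-isomorphic $\theta$-stable modules of the same dimension.
\item[(d)] There are infinitely many non-isomorphic bricks of the same dimension.
\item[(e)] Some wide interval in $\tors A$ has infinitely many atoms.
\item[(f)] There is an infinite semibrick in $\mod A$.
\item[(g)] The lattice $\tors A$ is uncountable.
\end{itemize}
Moreover, all these conditions hold for any algebra with infinitely many non-isomorphic bricks of Loewy length at most three.
\end{theorem}
\begin{proof}
$\text{(a)}\Rightarrow\text{(b)}$: This follows from Theorem \ref{theorem:cube}, Corollary \ref{corollary:selfinjective} and Theorem \ref{theorem:monomial}. The remaining implications hold for every algebra, so the last assertion also follows from Theorem \ref{theorem:cube}.

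$\text{(b)}\Rightarrow\text{(c)}$: This is Proposition \ref{proposition:MP}.

$\text{(c)}\Rightarrow\text{(d)}\Rightarrow\text{(a)}$: Stable modules are bricks, and $\tors A$ is infinite if there are infinitely many bricks \cite{DIJ}.

$\text{(c)}\Rightarrow\text{(e)}\Rightarrow\text{(f)}$: By \cite[Theorem 4.2]{AP}, the atoms of a wide interval $[\UU,\TT]$ correspond bijectively to the simple objects of $\UU^\perp\cap\TT$, and these form a semibrick. For the wide interval $[\TT_\theta,\oT_\theta]$ they are the $\theta$-stable modules.

$\text{(f)}\Rightarrow\text{(g)}\Rightarrow\text{(a)}$: Let $\mathcal S$ be a semibrick and $\mathcal S'\subseteq\mathcal S$. The bricks in $\mathcal S\setminus\mathcal S'$ lie in $\mathcal S'^\perp$, so the smallest torsion class $\T(\mathcal S')$ containing $\mathcal S'$ meets $\mathcal S$ exactly in $\mathcal S'$. Hence the power set of $\mathcal S$ embeds into $\tors A$. The last implication is trivial.
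\end{proof}

\begin{remark}\label{remark:limits}
Theorem \ref{theorem:independent} holds for all algebras, and the additional hypotheses serve only to exclude independent sequences. If $\rad^4A=0$, the argument of Lemma \ref{lemma:signs} gives only $\fa^3N=0$. The equations for gluing the three layers $N/\fa N$, $\fa N/\fa^2N$ and $\fa^2N$ are then no longer linear. For a monomial algebra with nonzero cycles, the subspaces $pM\subseteq e_kM$ need not form a configuration of finite type. We do not know how to treat either case, and Conjecture \ref{conjecture:main} remains open in general.
\end{remark}

\end{document}
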